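\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Meas}{\mathbf{Meas}}
\newcommand{\Kl}{\mathcal{K}\ell}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\sub}{\mathrm{sub}}
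\newcommand{\tr}{\mathbf{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Coalgebraic Trace Semantics beyond Words]{Coalgebraic Trace Semantics for Continuous Probabilistic Systems beyond Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{probabilistic transition systems, Giry monad, final coalgebra, trace semantics}

\begin{abstract}
Kerstan and K\"onig determined the final coalgebras of the word functors over a finite alphabet in the Kleisli categories of the probability and the sub-probability monad. We ask whether the final coalgebra of an arbitrary endofunctor on measurable spaces stays final in the Kleisli category of the probability monad. We show that homomorphisms into it are always unique. They exist for all functors built from arbitrary measurable spaces by arbitrary products, countable coproducts and the probability functor, and for every distributive law under either of two general conditions. They do not always exist: we construct a functor which has a final coalgebra and a lifting which has none. For the sub-probability monad we classify the countably branching polynomial functors. A final coalgebra exists if and only if all arities are finite or no arity is zero.
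\end{abstract}

\maketitle

\section{Introduction}

A system with side effects can be described by an arrow $X\to TFX$, where the monad $T$ specifies the kind of branching and the functor $F$ specifies what is observed in one step. If $F$ lifts to a functor $\Fb$ on the Kleisli category $\Kl(T)$, such a system is an $\Fb$-coalgebra, and the arrow into a final $\Fb$-coalgebra is its trace semantics. Hasuo, Jacobs and Sokolova \cite{HJS07} obtain this final coalgebra from the initial $F$-algebra under order-theoretic assumptions. Their theorem accounts for finite traces.

Infinite probabilistic traces require measure theory. Kerstan and K\"onig \cite{KK13} therefore work in the category $\Meas$ of measurable spaces, with the probability monad $\PP$ and the sub-probability monad $\SP$. For a finite alphabet $A$ and the functors $A\times\Id$ and $A\times\Id+\one$ they find the final coalgebras $A^\omega$ and $A^\infty$ in $\Kl(\PP)$, and $\emptyset$ and $A^*$ in $\Kl(\SP)$. They construct these directly and observe that a generic construction is missing, especially for $\PP$, whose kernels have no useful order.

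The spaces $A^\omega$ and $A^\infty$ are already final coalgebras in $\Meas$. The generic theorem one would hope for is thus a positive answer to the following question.
\begin{quote}
Let $F$ be an endofunctor on $\Meas$ with a final coalgebra $Z$, and let $\Fb$ be a lifting of $F$ to $\Kl(\PP)$. Is $Z$ a final $\Fb$-coalgebra?
\end{quote}

We show that the uniqueness half of finality holds with no hypothesis at all. We then prove the existence half in three situations.
\begin{itemize}
\item The lifting acts by independent sampling. This includes every functor built from the identity and arbitrary measurable spaces by arbitrary products, countable coproducts and $\PP$.
\item The state space and $F[0,1]$ are standard Borel. The functor and the lifting are otherwise arbitrary, and no limit has to be preserved.
\item The terminal sequence of $F$ converges at $\omega$ and its finite stages have measurable points. The lifting and the state space are arbitrary.
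\end{itemize}
In the first two cases the idea is to move the randomness of a system into its state space, which yields a deterministic coalgebra, and then to use finality in $\Meas$.

In full generality the answer is no. We construct a functor for binary trees over two letters which has a final coalgebra in $\Meas$, together with a lifting which has no final coalgebra whatsoever. The obstruction is a one-state system that tosses a fair coin.

For $\SP$ we decide exactly which countably branching polynomial functors have a final coalgebra in the Kleisli category. For instance, $\one+\Id^{\N}$ has none. All results are collected in Theorem~\ref{thm:main}.

\subsection{What Was Known?}
Infinite traces for polynomial functors with finite products and standard Borel constants were constructed by Urabe and Hasuo \cite{UH18a}, building on \cite{Jac04,Cir10,Sch09}. We claim no novelty for that class. Park and Staton \cite{PS26} recently proved a generic finality theorem in the category of $\omega$-quasi-Borel spaces, using an order structure that $\Meas$ does not have. A more detailed comparison, and a case that we leave open, can be found in Section~\ref{sec:conclusion}.

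\section{Background Material and Preliminaries}

We assume familiarity with basic category theory and measure theory, and we work in ZFC.

\subsection{Notation}
The $\sigma$-algebra of a measurable space $X$ is $\Sigma_X$. We write $\one$ for the one-point space, $!_X\colon X\to\one$ for the unique map, and $\two=\{0,1\}$ for the discrete two-point space. Products, coproducts and subsets carry the usual $\sigma$-algebras. An \emph{embedding} is an isomorphism onto a subspace, which need not be a measurable subset. For a set $I$, the set of finite words over $I$ is $I^*$, the empty word is $\eps$, and $I^{<n}$ consists of the words of length less than $n$. We abbreviate $\int f\dd\nu$ to $\nu(f)$.

\subsection{Kleisli Categories and Liftings}
The spaces $\PP X$ and $\SP X$ consist of the probability and the sub-probability measures on $X$. Their $\sigma$-algebras are generated by the maps $\nu\mapsto\nu(B)$ for $B\in\Sigma_X$. Both functors are monads \cite{Gir82,KK13}. For $T\in\{\PP,\SP\}$, an arrow $k\colon X\kto Y$ of $\Kl(T)$, called a \emph{kernel}, is a measurable map $X\to TY$. Kernels compose by
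\[
(l\bullet k)(x)(C)=\int l(y)(C)\dd k(x)(y).
\]
Except in Section~\ref{sec:sub} and where $\SP$ is named, kernels are probability kernels.

The functor $L\colon\Meas\to\Kl(T)$ sends $f$ to the kernel $x\mapsto\delta_{f(x)}$. Inside a $\bullet$-composite we write $f$ for $Lf$, and we regard a measure as a kernel with domain $\one$. Thus $f\bullet\nu$ is the image measure.

A \emph{lifting} of $F\colon\Meas\to\Meas$ is an endofunctor $\Fb$ on $\Kl(T)$ with $\Fb L=LF$. Liftings correspond bijectively to distributive laws $FT\Rightarrow TF$ \cite{Mul94}, so we will only speak of liftings.

\subsection{Tools from Measure Theory}
We use the $\pi$-$\lambda$ theorem freely. It shows that finite measures are determined by their values on a generator which contains the whole space and is closed under finite intersections. It also shows that measurability of $x\mapsto k(x)(B)$ need only be checked on such a generator. We further need the following results.

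\begin{prop}[Monotone Class Theorem, {\cite[I.21]{DM78}}]\label{prop:mct}
Let $H$ be a vector space of bounded real functions on a set which contains the constants and is closed under bounded pointwise limits of sequences. If $M\subseteq H$ is closed under multiplication, then $H$ contains every bounded function that is measurable for the $\sigma$-algebra generated by $M$.\qed
\end{prop}

\begin{prop}[Ionescu-Tulcea, {\cite[Theorem 6.17]{Kal02}}]\label{prop:it}
Let $E_0,E_1,\dots$ be measurable spaces and put $Y_n=E_0\times\dots\times E_{n-1}$ for $n\geq1$. Let $s_1\colon X\kto Y_1$ be a kernel, and let $e_n\colon Y_n\kto Y_{n+1}$ be of the form $e_n(y)=\delta_y\otimes k_n(y)$ for kernels $k_n\colon Y_n\kto E_n$. Then there is a kernel $s\colon X\kto\prod_nE_n$ whose marginal on $Y_n$ is $e_{n-1}\bullet\dots\bullet e_1\bullet s_1$.\qed
\end{prop}

\begin{prop}[Randomization, {\cite[Lemma 3.22]{Kal02}}]\label{prop:rand}
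Let $k\colon X\kto S$ be a kernel into a standard Borel space. There is a measurable $g\colon X\times[0,1]\to S$ such that, for every $x$, the image of Lebesgue measure under $g(x,\cdot)$ is $k(x)$.\qed
\end{prop}

Every family of probability measures on arbitrary measurable spaces has a product \cite[Corollary 6.18]{Kal02}. Hence every family of kernels $k_j\colon X_j\kto Y_j$ has a product $\bigotimes_jk_j\colon\prod_jX_j\kto\prod_jY_j$. We write $k^{\otimes I}$ if all factors equal $k$. Evaluating on measurable boxes shows that products may be regrouped and that
\begin{equation}\label{eq:prod}
\Bigl(\bigotimes_jl_j\Bigr)\bullet\Bigl(\bigotimes_jk_j\Bigr)=\bigotimes_j(l_j\bullet k_j),\qquad \bigotimes_jLf_j=L\Bigl(\prod_jf_j\Bigr).
\end{equation}
The same holds for countable families of sub-probability kernels. To form the product of sub-probability measures $\nu_j$ on $Y_j$, extend each to a probability measure on $Y_j+\one$, take the product and restrict it to $\prod_jY_j$. The result has the value $\prod_j\nu_j(B_j)$ on $\prod_jB_j$.

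\subsection{Coalgebras and the Terminal Sequence}
An $\Fb$-coalgebra is a kernel $\alpha\colon X\kto FX$. A homomorphism from $(X,\alpha)$ to $(Y,\beta)$ is a kernel $h\colon X\kto Y$ with
\[
\beta\bullet h=\Fb h\bullet\alpha .
\]
A coalgebra is \emph{final} if it receives exactly one homomorphism from every coalgebra. By Lambek's lemma its structure arrow is then invertible. The functor $L$ maps $F$-coalgebras and their homomorphisms to $\Fb$-coalgebras and their homomorphisms.

Put $T_n=F^n\one$ and $p_n=F^n(!_{F\one})\colon T_{n+1}\to T_n$. Let $T_\omega$ be the limit of this \emph{terminal sequence} in $\Meas$, with projections $\pi_n$. It is the subspace of compatible sequences in $\prod_nT_n$. Define $c\colon FT_\omega\to T_\omega$ by $\pi_{n+1}\circ c=F\pi_n$. For every $F$-coalgebra $(Y,g)$ there is exactly one measurable $b\colon Y\to T_\omega$ with
\begin{equation}\label{eq:corec}
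b=c\circ Fb\circ g,
\end{equation}
because this equation is equivalent to the recursion $\pi_{n+1}\circ b=F(\pi_n\circ b)\circ g$. We say that the terminal sequence \emph{converges at $\omega$} if $c$ is an isomorphism. In that case $(T_\omega,c^{-1})$ is a final $F$-coalgebra.

\section{Main Results}

\subsection{Measure Polynomial Functors}
We begin with the class of functors that replaces the word functors. Its version with binary products and coproducts was introduced by Moss and Viglizzo \cite{MV06}.

\begin{defi}[Measure Polynomial Functor, Canonical Lifting]
The \emph{measure polynomial functors} are generated by
\[
F\;::=\;\Id\;\mid\;A\;\mid\;\prod_{j\in J}F_j\;\mid\;\coprod_{j\in K}F_j\;\mid\;\PP F,
\]
where $A$ is any measurable space, $J$ is any set and $K$ is a countable set. Their \emph{canonical liftings} send a kernel $k$ to
\[
k,\qquad \id_A,\qquad\bigotimes_{j\in J}\Fb_jk,\qquad\coprod_{j\in K}\Fb_jk,\qquad L\bigl(\nu\mapsto\Fb k\bullet\nu\bigr),
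\]
respectively.
\end{defi}

That these are liftings follows by structural induction, using \eqref{eq:prod} for products. The next proposition is known in the binary case \cite{MV06,Vig05}. We adapt Viglizzo's argument to the larger class.

\begin{prop}[Final Coalgebras in $\Meas$]\label{prop:finalmeas}
Every measure polynomial functor has a final coalgebra.
\end{prop}

\begin{proof}
Call a sequence of measurable maps $f_n\colon Y\to Y_n$ a \emph{generating cone} if each $f_n$ factors measurably through $f_{n+1}$, the $f_n$ are jointly injective, and the algebra $\bigcup_nf_n^{-1}(\Sigma_{Y_n})$ generates $\Sigma_Y$.

Measure polynomial functors preserve generating cones. This is trivial for $\Id$ and constants. It is checked coordinatewise for products and summandwise for countable coproducts. For $\PP$, a measure on $Y$ is determined by its values on the generating algebra, so the $\PP f_n$ are jointly injective. Moreover, the sets $B$ for which $\nu\mapsto\nu(B)$ is measurable with respect to the $\sigma$-algebra generated by the $\PP f_n$ form a $\lambda$-system containing that algebra, so they exhaust $\Sigma_Y$.

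Constant cones show that $F$ preserves embeddings. The cone $(\pi_n)$ shows that $c$ is an embedding. For a subspace $S\subseteq T_\omega$ let $\Gamma(S)$ be the image of the embedding $FS\to FT_\omega\to T_\omega$. The operator $\Gamma$ is monotone. Let $Z$ be its greatest fixed point, and let $\zeta\colon Z\to FZ$ be the inverse of the isomorphism $FZ\to\Gamma(Z)=Z$.

Homomorphisms $(Y,g)\to(Z,\zeta)$ are precisely the solutions of \eqref{eq:corec} with image in $Z$. The unique solution $b$ satisfies $b(Y)\subseteq\Gamma(b(Y))$, and therefore $b(Y)\subseteq Z$.
\end{proof}

\subsection{The Trace Is Always Unique}
Until the end of Section~\ref{sec:omega}, $F$ is an arbitrary endofunctor on $\Meas$ and $\Fb$ is an arbitrary lifting to $\Kl(\PP)$. The $\sigma$-algebra of a final coalgebra need not be generated by observations of finite depth. However, finality forces it to be generated by observations of transfinite depth, and this is enough.

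\begin{prop}[Uniqueness]\label{prop:unique}
Let $(Z,\zeta)$ be a final $F$-coalgebra. Every $\Fb$-coalgebra $(X,\alpha)$ has at most one homomorphism into $(Z,L\zeta)$.
\end{prop}

\begin{proof}
For a sub-$\sigma$-algebra $\G\subseteq\Sigma_Z$ let $Z_\G$ be the set $Z$ equipped with $\G$, and let $q_\G\colon Z\to Z_\G$ be the identity function. Define
\[
\Phi(\G)=(Fq_\G\circ\zeta)^{-1}(\Sigma_{FZ_\G})\subseteq\Sigma_Z .
\]
If $\G\subseteq\G'$, then $q_\G$ factors through $q_{\G'}$, so $\Phi$ is monotone. Put $\G_0=\{\emptyset,Z\}$ and $\G_{\gamma+1}=\Phi(\G_\gamma)$. At a limit ordinal let $\G_\gamma$ be generated by the earlier stages. This chain increases, so it reaches a fixed point $\G$ of $\Phi$.

We claim that $\G=\Sigma_Z$. Since $\Phi(\G)=\G$, the function $Fq_\G\circ\zeta$ is a measurable map $Z_\G\to FZ_\G$. This makes $Z_\G$ an $F$-coalgebra and $q_\G$ a homomorphism. By finality there is a homomorphism $r\colon Z_\G\to Z$, and $r\circ q_\G=\id_Z$. Hence $r$ is the identity function, and its measurability proves the claim.

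Now let $h,h'\colon X\kto Z$ be homomorphisms. We show by induction that $h(x)$ and $h'(x)$ agree on $\G_\gamma$ for all $x$. They agree on $\G_0$ because they are probability measures. At limit stages we apply the $\pi$-$\lambda$ theorem. For the successor step put $q=q_{\G_\gamma}$. The hypothesis says that $q\bullet h=q\bullet h'$, so
\[
(Fq\circ\zeta)\bullet h=\Fb(q\bullet h)\bullet\alpha=\Fb(q\bullet h')\bullet\alpha=(Fq\circ\zeta)\bullet h'.
\]
This is agreement on $\G_{\gamma+1}$. By the claim, $h=h'$.
\end{proof}

\subsection{Derandomization}
To obtain a homomorphism into $Z$ it suffices to reach any deterministic coalgebra.

\begin{defi}[Derandomization]
A \emph{derandomization} of an $\Fb$-coalgebra $(X,\alpha)$ consists of an $F$-coalgebra $(Y,g)$ and a kernel $s\colon X\kto Y$ such that $g\bullet s=\Fb s\bullet\alpha$.
\end{defi}

\begin{cor}\label{cor:criterion}
Let $(Z,\zeta)$ be a final $F$-coalgebra. An $\Fb$-coalgebra has exactly one homomorphism into $(Z,L\zeta)$ if and only if it has a derandomization.
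\end{cor}

\begin{proof}
A homomorphism into $(Z,L\zeta)$ is a derandomization. Conversely, compose $s$ with the $F$-homomorphism $Y\to Z$ and apply Proposition~\ref{prop:unique}.
\end{proof}

The defining equation is circular, since $s$ occurs on both sides. We resolve this by choosing $s$ first and $g$ afterwards. In the standard Borel case a single random number suffices.

\begin{prop}[Derandomization for Standard Borel Spaces]\label{prop:borel}
If $X$ and $F[0,1]$ are standard Borel, then every $\Fb$-coalgebra $(X,\alpha)$ has a derandomization.
\end{prop}

\begin{proof}
The case $X=\emptyset$ is trivial. Otherwise $Y=X\times[0,1]$ is an uncountable standard Borel space, hence isomorphic to $[0,1]$ \cite[Theorem 15.6]{Kec95}. So $FY$ is standard Borel. Let $s(x)$ be the product of $\delta_x$ and Lebesgue measure. Proposition~\ref{prop:rand}, applied to $\Fb s\bullet\alpha\colon X\kto FY$, gives a measurable $g\colon Y\to FY$ with $g\bullet s=\Fb s\bullet\alpha$.
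\end{proof}

For general measurable spaces Proposition~\ref{prop:rand} is not available. Instead we let a state of $Y$ record an entire run. This works whenever the lifting reads off a family of successors, samples from them independently and substitutes the results.

\begin{defi}[Sampling Lifting]
We call $\Fb$ a \emph{sampling lifting} if for every non-empty $X$ there are a set $I$ and a measurable map $\pos\colon FX\to X^I$ with the following property. For every kernel $s\colon X\kto Y$ there is a measurable map $\sub\colon FX\times Y^I\to FY$ such that
\begin{equation}\label{eq:sampling}
\Fb s=\sub\bullet(\id_{FX}\otimes s^{\otimes I})\bullet\langle\id_{FX},\pos\rangle .
\end{equation}
\end{defi}

No naturality is required, and $\sub$ may depend on $s$. This freedom is what allows nested occurrences of $\PP$.

\begin{lem}\label{lem:sampling}
The canonical lifting of a measure polynomial functor is a sampling lifting.
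\end{lem}

\begin{proof}
Fix $x_0\in X$ and use structural induction. For $\Id$ take a singleton $I$, $\pos(x)=x$ and $\sub(x,y)=y$. For a constant take $I=\emptyset$ and $\sub=\id$. For $\PP F$ take $I=\emptyset$ and $\sub(\nu)=\Fb s\bullet\nu$.

For a product or coproduct of functors $F_j$ with data $I_j$, $\pos^j$, $\sub^j$, let $I$ be the disjoint union of the $I_j$. In the case of a product put
\[
\pos(w)|_{I_j}=\pos^j(w_j),\qquad\sub(w,y)=\bigl(\sub^j(w_j,y|_{I_j})\bigr)_j .
\]
Then \eqref{eq:sampling} follows from \eqref{eq:prod}.

In the case of a coproduct and for $w\in F_jX$, let $\pos(w)$ be $\pos^j(w)$ on $I_j$ and constantly $x_0$ elsewhere. Put $\sub(w,y)=\sub^j(w,y|_{I_j})$. This map is measurable because the sets $F_jX\times Y^I$ form a countable measurable partition of its domain. Equation \eqref{eq:sampling} holds on each summand, since the coordinates outside $I_j$ are discarded.
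\end{proof}

\begin{prop}[Derandomization for Sampling Liftings]\label{prop:sampling}
If $\Fb$ is a sampling lifting, then every $\Fb$-coalgebra $(X,\alpha)$ has a derandomization.
\end{prop}

\begin{proof}
We may assume $X\neq\emptyset$. Choose $I$ and $\pos=(\pos_i)_{i\in I}$, and consider the spaces of $FX$-labelled trees
\[
Y=(FX)^{I^*},\qquad Y_n=(FX)^{I^{<n}}\quad(n\geq1).
\]
Let $e_n\colon Y_n\kto Y_{n+1}$ be the kernel which keeps the labels of $y$ and draws the labels of the nodes $ui$, for $|u|=n-1$ and $i\in I$, independently from the measures $\alpha(\pos_i(y(u)))$. Put $s_1=\alpha\colon X\kto Y_1=FX$ and $s_{n+1}=e_n\bullet s_n$. Proposition~\ref{prop:it}, with $E_n=(FX)^{I^n}$, yields a kernel $s\colon X\kto Y$ with marginals $s_n$.

Splitting a tree into its root label and its immediate subtrees gives isomorphisms $Y_{n+1}\cong FX\times Y_n^I$ and $Y\cong FX\times Y^I$. We treat these as identities. Then
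\[
e_1=(\id\otimes\alpha^{\otimes I})\bullet\langle\id,\pos\rangle,\qquad e_{n+1}=\id\otimes e_n^{\otimes I}\quad(n\geq1).
\]
The second equation holds because a node of length at least $2$ lies in the same immediate subtree as its parent. Put $t=\langle\id,\pos\rangle\bullet\alpha$. Induction on $n$ and \eqref{eq:prod} give $s_{n+1}=(\id\otimes s_n^{\otimes I})\bullet t$. Consequently
\[
s=(\id\otimes s^{\otimes I})\bullet t ,
\]
since both sides have the same marginal on every $Y_{n+1}$.

Only now do we choose $\sub$, for this kernel $s$, and we put $g=\sub\colon Y=FX\times Y^I\to FY$. By \eqref{eq:sampling},
\[
g\bullet s=\sub\bullet(\id\otimes s^{\otimes I})\bullet\langle\id,\pos\rangle\bullet\alpha=\Fb s\bullet\alpha.\qedhere
\]
\end{proof}

\subsection{Convergence of the Terminal Sequence}\label{sec:omega}
Our third criterion restricts neither the lifting nor the state space. The natural attempt is to glue the traces of finite depth into a measure on $T_\omega$. Consistent measures on general measurable spaces need not have a limit \cite{AJ48}, but here the selection argument behind the Ionescu-Tulcea theorem applies.

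\begin{prop}[Finality via the Terminal Sequence]\label{prop:omega}
Suppose that the terminal sequence of $F$ converges at $\omega$ and that all singletons of all $T_n$ are measurable. Then $(T_\omega,Lc^{-1})$ is a final $\Fb$-coalgebra.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:unique} it suffices to construct a homomorphism from a coalgebra $(X,\alpha)$ with $X\neq\emptyset$. Put $X_n=F^nX$, $\alpha_n=\Fb^n\alpha\colon X_n\kto X_{n+1}$ and $d_n=F^n(!_X)\colon X_n\to T_n$. Applying $\Fb^n$ to $!_{FX}\bullet\alpha=L(!_X)$ gives
\begin{equation}\label{eq:fibre}
(p_n\circ d_{n+1})\bullet\alpha_n=Ld_n .
\end{equation}
For $n\leq m$ let $h_{n,m}=d_m\bullet\alpha_{m-1}\bullet\dots\bullet\alpha_n\colon X_n\kto T_m$, and write $h_m=h_{0,m}$. Then $p_m\bullet h_{n,m+1}=h_{n,m}$ by \eqref{eq:fibre}, and $h_{m+1}=\Fb h_m\bullet\alpha$.

Since $X\neq\emptyset$, we have $FX\neq\emptyset$ and so $F\one\neq\emptyset$. Thus $p_0$ has a section, hence so does every $p_n$, and all $\pi_m$ are surjective. For $x\in X$ the formula
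\[
h(x)(\pi_m^{-1}B)=h_m(x)(B)
\]
therefore defines a finitely additive probability on the algebra of cylinder sets. We show that it is continuous at $\emptyset$. After repeating terms, a decreasing sequence of cylinder sets has the form $\pi_m^{-1}B_m$ with $B_{m+1}\subseteq p_m^{-1}B_m$. Assume that $\theta=\inf_mh_m(x)(B_m)>0$, and define measurable functions on $X_n$ by the decreasing limits
\[
f_n(w)=\lim_{m\to\infty}h_{n,m}(w)(B_m).
\]
We have $f_0(x)=\theta$ and $f_n(w)\leq\chi_{B_n}(d_nw)$. Dominated convergence gives $f_n(w)=\alpha_n(w)(f_{n+1})$.

Start with $x_0=x$, and suppose that $x_n\in X_n$ satisfies $f_n(x_n)\geq\theta$. The set
\[
\{w\in X_{n+1}\mid p_nd_{n+1}w=d_nx_n\}
\]
is measurable by assumption, and it has $\alpha_n(x_n)$-measure $1$ by \eqref{eq:fibre}. So it contains a point $x_{n+1}$ with $f_{n+1}(x_{n+1})\geq\theta$. The sequence $(d_nx_n)_n$ is an element of $\bigcap_m\pi_m^{-1}B_m$, which proves continuity at $\emptyset$.

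By Carath\'eodory's extension theorem $h(x)$ extends to $\Sigma_{T_\omega}$, and by the $\pi$-$\lambda$ theorem $h$ is a kernel. Finally,
\[
\pi_{m+1}\bullet c\bullet\Fb h\bullet\alpha=\Fb(\pi_m\bullet h)\bullet\alpha=h_{m+1}=\pi_{m+1}\bullet h
\]
for all $m$. Hence $c\bullet\Fb h\bullet\alpha=h$, so $h$ is a homomorphism.
\end{proof}

\subsection{A Lifting without a Final Coalgebra}\label{sec:counter}
We now show that existence can fail. The functor will be $\two\times Y\times Y$ on underlying sets, but with more measurable sets than the product $\sigma$-algebra provides.

\begin{defi}[Elementary Functions, Enlarged Square]
A family $(a_j)_{j\in J}$ of measurable functions $Y\to[0,1]$, indexed by an arbitrary set, is \emph{admissible} if $\sum_ja_j(y)\leq1$ for all $y$. A function on $Y\times Y$ is \emph{elementary} if it has the form
\begin{equation}\label{eq:elementary}
e(y,y')=\sum_{j\in J}a_j(y)\,a'_j(y')
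\end{equation}
for admissible families $(a_j)$ and $(a'_j)$. Let $Y^\boxtimes$ be the set $Y\times Y$ with the $\sigma$-algebra generated by all elementary functions.
\end{defi}

The elementary functions include the indicators of measurable rectangles, so $\Sigma_{Y^\boxtimes}$ contains the product $\sigma$-algebra. They are closed under multiplication, as one sees by indexing with pairs. If $f$ is measurable and $e$ is elementary, then $e\circ(f\times f)$ is elementary. Hence $Y\mapsto Y^\boxtimes$ is an endofunctor on $\Meas$.

\begin{lem}[Lifting of the Enlarged Square]\label{lem:square}
For every kernel $k\colon X\kto Y$ there is a unique kernel $k^\boxtimes\colon X^\boxtimes\kto Y^\boxtimes$ such that
\begin{equation}\label{eq:square}
k^\boxtimes(x,x')(e)=\sum_{j\in J}k(x)(a_j)\cdot k(x')(a'_j)
\end{equation}
for all $e$ as in \eqref{eq:elementary}. The assignment $k\mapsto k^\boxtimes$ is a lifting.
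\end{lem}

\begin{proof}
Let $H$ be the set of bounded functions $\varphi$ on $Y\times Y$ such that, in the iterated integral
\[
\hat\varphi(x,x')=\int\Bigl(\int\varphi(y,y')\dd k(x')(y')\Bigr)\dd k(x)(y),
\]
both integrands are always measurable and the result $\hat\varphi$ is measurable on $X^\boxtimes$. This is a vector space which contains the constants and is closed under bounded pointwise limits.

Let $e$ be as in \eqref{eq:elementary}. For fixed $y$, only countably many $a_j(y)$ are non-zero. So $e(y,\cdot)$ is measurable, with integral $\sum_ja_j(y)\,k(x')(a'_j)$. All finite subsums of $\sum_jk(x')(a'_j)$ are at most $1$, so only countably many of its terms are non-zero. Hence the inner integral is measurable in $y$, and $\hat e$ is the right-hand side of \eqref{eq:square}. The families $x\mapsto k(x)(a_j)$ and $x\mapsto k(x)(a'_j)$ are admissible on $X$. Thus $\hat e$ is elementary and $e\in H$.

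By Proposition~\ref{prop:mct}, $H$ contains all bounded measurable functions on $Y^\boxtimes$. Put $k^\boxtimes(x,x')(E)=\widehat{\chi_E}(x,x')$. By monotone convergence this is a kernel whose integrals are the iterated integrals, so it satisfies \eqref{eq:square}.

Again by Proposition~\ref{prop:mct}, two probability measures on $Y^\boxtimes$ that agree on elementary functions are equal. This proves uniqueness. It also proves $(l\bullet k)^\boxtimes=l^\boxtimes\bullet k^\boxtimes$ and $(Lf)^\boxtimes=L(f\times f)$, because by \eqref{eq:square} the two sides of each equation agree on elementary functions.
\end{proof}

We define the functor and its lifting by
\[
GY=\two\times Y^\boxtimes,\qquad\Gb k=\id_\two\otimes k^\boxtimes .
\]
Let $D=\two^{\{0,1\}^*}$ be the set of infinite binary trees labelled by bits. The subtree of $t$ at the node $u$ is $t|_u(v)=t(uv)$. The bijection $\zeta(t)=(t(\eps),t|_0,t|_1)$ makes $D$ the final coalgebra of the set functor $Y\mapsto\two\times Y\times Y$.

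\begin{prop}\label{prop:Gfinal}
The functor $G$ has a final coalgebra in $\Meas$.
\end{prop}

\begin{proof}
For a $\sigma$-algebra $\G$ on $D$ put $\Psi(\G)=\zeta^{-1}(\Sigma_{G(D,\G)})$. This is a monotone operator on the complete lattice of all $\sigma$-algebras on $D$. Let $\G_\infty$ be its least fixed point. Then $\zeta$ is a $G$-coalgebra structure on $(D,\G_\infty)$.

Given a $G$-coalgebra $(Y,g)$, let $b\colon Y\to D$ be the unique homomorphism of set coalgebras, and put $\G=\{E\subseteq D\mid b^{-1}E\in\Sigma_Y\}$. The map $\zeta\circ b=Gb\circ g$ is measurable into $G(D,\G)$, so $\Psi(\G)\subseteq\G$. Therefore $\G_\infty\subseteq\G$, which says that $b$ is measurable into $(D,\G_\infty)$.
\end{proof}

\begin{prop}[Failure of Finality]\label{prop:counter}
The lifting $\Gb$ has no final coalgebra in $\Kl(\PP)$.
\end{prop}

We prepare the proof with two lemmas. The first uses the well-ordering device from Hardin and Taylor's work on prediction \cite{HT08}. The second is well known, see \cite{Fri20}.

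\begin{lem}\label{lem:wellorder}
There is a function $r\colon D\to D$ with countable fibres such that every $t\in D$ has a node $u$ with $r(t|_{u0})=r(t|_{u1})$.
\end{lem}

\begin{proof}
Well-order $D$, and let $r(t)$ be the least tree that has $t$ as a subtree. The fibres are countable because a tree has only countably many subtrees. If $t'$ is a subtree of $t$, then $r(t')\leq r(t)$. Given $t$, choose $u$ such that $r(t|_u)$ is least. Then $r(t|_{u0})=r(t|_u)=r(t|_{u1})$.
\end{proof}

\begin{lem}\label{lem:iso}
If $k\colon X\kto Y$ is invertible in $\Kl(\PP)$, then every $k(x)$ takes only the values $0$ and $1$.
\end{lem}

\begin{proof}
Let $l$ be the inverse, let $B\in\Sigma_Y$, and put $N=\{x\mid0<k(x)(B)<1\}$. For every $y$ the integral $\int k(x)(B)\dd l(y)(x)=\chi_B(y)$ is $0$ or $1$, so $l(y)(N)=0$. Hence $\chi_N(x)=(l\bullet k)(x)(N)=0$ for all $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
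Suppose that $(\Omega,\kappa)$ is final. By Lambek's lemma and Lemma~\ref{lem:iso}, each $\kappa(w)$ is $0$-$1$-valued. For $i\in\{0,1\}$ let $\kappa_i\colon\Omega\kto\Omega$ be $\kappa$ followed by the projection $(a,y_0,y_1)\mapsto y_i$.

Equip $D$ with its product $\sigma$-algebra, and define $b\colon\Omega\to D$ by recursion on nodes:
\[
b(w)(\eps)=\kappa(w)(\{1\}\times\Omega\times\Omega),\qquad b(w)(iu)=\kappa_i(w)(\{y\mid b(y)(u)=1\}).
\]
By induction, every coordinate of $b$ is a measurable map into $\two$. As there are only countably many nodes, for every $w\in\Omega$ we have
\begin{equation}\label{eq:as}
(a,b(y_0),b(y_1))=\zeta(b(w))\quad\text{for $\kappa(w)$-almost all }(a,y_0,y_1).
\end{equation}

Consider the one-state coalgebra given by the uniform measure $\beta$ on $G\one\cong\two$. Its homomorphism into $\Omega$ is a probability measure $h$ satisfying
\begin{equation}\label{eq:coin}
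\kappa\bullet h=\beta\otimes h^\boxtimes .
\end{equation}
In particular $\kappa_i\bullet h=h$. By \eqref{eq:as} and \eqref{eq:coin}, the measure $\rho=b\bullet h$ on $D$ satisfies $\rho(\{t\})=\frac12\rho(\{t|_0\})\rho(\{t|_1\})$. So $m=\sup_t\rho(\{t\})$ satisfies $m\leq m^2/2$. Thus $m=0$, and all countable subsets of $D$ are $\rho$-null.

Take $r$ from Lemma~\ref{lem:wellorder} and put
\[
N_u=\{w\in\Omega\mid r(b(w)|_{u0})=r(b(w)|_{u1})\}.
\]
These countably many sets cover $\Omega$. We obtain a contradiction by showing that each of them is measurable and $h$-null.

For $z\in D$ let $a_z$ be the indicator of $b^{-1}(r^{-1}(z))$. Since $r^{-1}(z)$ is countable, $a_z$ is measurable and $h(a_z)=0$. The family $(a_z)_{z\in D}$ is admissible. The elementary function $e(y_0,y_1)=\sum_za_z(y_0)a_z(y_1)$ is the indicator of the condition $r(b(y_0))=r(b(y_1))$. Regarding $e$ as a function on $G\Omega$, we get $\chi_{N_\eps}(w)=\kappa(w)(e)$ from \eqref{eq:as}. So $N_\eps$ is measurable, and \eqref{eq:coin} and \eqref{eq:square} give
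\[
h(N_\eps)=h^\boxtimes(e)=\sum_zh(a_z)^2=0.
\]

Suppose now that $N_u$ is measurable and null. By \eqref{eq:as} we have $\chi_{N_{iu}}(w)=\kappa_i(w)(N_u)$. Thus $N_{iu}$ is measurable, and $h(N_{iu})=(\kappa_i\bullet h)(N_u)=h(N_u)=0$. This completes the induction.
\end{proof}

The state space used here is a single point, and all spaces $G^n\one$ are finite and discrete. So the hypothesis on $F[0,1]$ in Proposition~\ref{prop:borel} cannot be omitted, and neither can the convergence hypothesis in Proposition~\ref{prop:omega} be weakened to the existence of a final coalgebra.

\subsection{The Sub-Probability Monad}\label{sec:sub}
In this subsection all kernels are sub-probability kernels. We restrict to countable arities, so that products of kernels are defined.

\begin{defi}[Tree Functor]
A \emph{signature} consists of a measurable space $A$, a countable set $I$ and measurable sets $A_i\subseteq A$ for $i\in I$. The \emph{arity} of $a\in A$ is $I(a)=\{i\mid a\in A_i\}$. The associated \emph{tree functor} is
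\[
FX=\{(a,x)\mid a\in A,\ x\in X^{I(a)}\},
\]
regarded as a subspace of $A\times(X+\one)^I$ by filling the unused positions with the point of $\one$. Its \emph{canonical lifting} to $\Kl(\SP)$ lets $\Fb k(a,x)$ be the image of $\bigotimes_{i\in I(a)}k(x_i)$ under $y\mapsto(a,y)$.
\end{defi}

The value of $\Fb k(a,x)$ on a measurable box is a countable product of measurable functions of $(a,x)$. So $\Fb k$ is a kernel, and $\Fb$ is a lifting by \eqref{eq:prod}. Every functor built from $\Id$ and constants by countable products and coproducts is a tree functor: take the product or the coproduct of the spaces $A$, and the disjoint union of the sets $I$.

If $E$ is a measurable subspace of $Y$, then $FE$ is a measurable subspace of $FY$. Hence $W_0=\emptyset$ and $W_{n+1}=FW_n$ define an increasing chain of measurable subspaces. Let $W=\bigcup_nW_n$, where a subset is measurable if its intersection with every $W_n$ is. This is the space of trees of finite height.

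\begin{prop}[Dichotomy for $\SP$]\label{prop:dichotomy}
The canonical lifting of a tree functor has a final coalgebra in $\Kl(\SP)$ if and only if all arities are finite or no arity is empty. In these cases the final coalgebra is carried by $W$.
\end{prop}

\begin{proof}
\emph{Case 1: No arity is empty.} Then $F\emptyset=\emptyset=W$. The empty space is a final object of $\Kl(\SP)$, so it carries a final coalgebra.

\emph{Case 2: All arities are finite.} We follow the approximation argument of \cite{HJS07}. The space $FW$ is the union of its measurable subspaces $FW_n=W_{n+1}$. So $FW=W$ as measurable spaces, and we take the identity as coalgebra structure. Given $(X,\alpha)$, define $h_n\colon X\kto W$ by $h_0=0$ and $h_{n+1}=\Fb h_n\bullet\alpha$. This sequence increases, and its pointwise supremum $h$ is a kernel. Finite products of measures commute with increasing suprema, so $\Fb h=\sup_n\Fb h_n$. By monotone convergence $h=\Fb h\bullet\alpha$.

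For uniqueness let $\rho_n\colon W\kto W$ send $w$ to $\delta_w$ if $w\in W_n$ and to $0$ otherwise. Then $\rho_0=0$ and $\Fb\rho_n=\rho_{n+1}$. Any homomorphism $h'$ satisfies $\rho_{n+1}\bullet h'=\Fb(\rho_n\bullet h')\bullet\alpha$, and thus $\rho_n\bullet h'=h_n$ for all $n$. Taking suprema gives $h'=h$.

\emph{Case 3: Some $I(a_0)$ is empty and some $I(a_\infty)$ is infinite.} Identify $I(a_\infty)$ with $\N$. Let $X$ be the set of prefix-closed subsets of $\N^*$, including $\emptyset$, as a subspace of $\two^{\N^*}$. Put $t|_u=\{v\mid uv\in t\}$. Define a measurable map $g\colon X\to FX$ by
\[
g(\emptyset)=(a_0,()),\qquad g(t)=\bigl(a_\infty,(t|_n)_{n\in\N}\bigr)\quad\text{for }t\neq\emptyset .
\]
Suppose that $(\Omega,\kappa)$ is final, and let $h$ be the homomorphism from $(X,Lg)$. Since $\kappa$ is invertible, each $\kappa(w)$ has mass $1$. The Borel function $m(t)=h(t)(\Omega)$ therefore satisfies
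\[
m(\emptyset)=1,\qquad m(t)=\prod_{n\in\N}m(t|_n)\quad\text{for }t\neq\emptyset .
\]
By well-founded induction, $m(t)=1$ whenever $t$ has no infinite branch.

Let $t_0$ have an infinite branch, with finite prefixes $v_0=\eps,v_1,v_2,\dots$. The set
\[
E=\{t\in X\mid t|_u=t_0|_{v_n}\text{ for some }u\in\N^*\text{ and }n\in\N\}
\]
is Borel, contains $t_0$ and does not contain $\emptyset$. A tree $t$ lies in $E$ if and only if some $t|_j$ with $j\in\N$ does. Indeed, the only non-obvious case is $t=t_0|_{v_n}$, and then $t_0|_{v_{n+1}}$ is such a subtree.

Let $h'$ be $0$ on $E$ and equal to $h$ elsewhere. For $t\in E$ both sides of the equation $(\kappa\bullet h')(t)=\Fb h'(g(t))$ vanish. For $t\notin E$ both sides are the same as for $h$. So $h'$ is a homomorphism, whence $h'=h$ and $m(t_0)=0$.

Thus $m$ is the indicator of the set of trees without an infinite branch. But this set is complete coanalytic and hence not Borel \cite[Theorem 27.1]{Kec95}, a contradiction.
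\end{proof}

\subsection{Final Coalgebra and Trace Semantics}
We can now put the pieces together.

\begin{thm}[Final Coalgebras for General Transition Types]\label{thm:main}
Let $F$ be an endofunctor on $\Meas$ with a final coalgebra $(Z,\zeta)$, and let $\Fb$ be any lifting of $F$ to $\Kl(\PP)$.
\begin{enumerate}[label=(\arabic*)]
\item Every $\Fb$-coalgebra has at most one homomorphism into $(Z,L\zeta)$.
\item If $F[0,1]$ is standard Borel, then every $\Fb$-coalgebra on a standard Borel space has exactly one such homomorphism.
\item $(Z,L\zeta)$ is a final $\Fb$-coalgebra if $\Fb$ is a sampling lifting, and also if the terminal sequence of $F$ converges at $\omega$ and all $F^n\one$ have measurable singletons.
\end{enumerate}
For the following functors, with the liftings defined above, the final coalgebras in $\Kl(T)$ are as listed. Each functor in the first two rows has a final coalgebra $Z$ in $\Meas$.
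\begin{center}
\begin{tabular}{c|l|c}
\hline
Monad $T$ & Endofunctor $F$ & Final coalgebra\\
\hline
$\PP$ & any measure polynomial functor & $Z$\\
$\PP$ & $\two\times(-)^\boxtimes$ & none\\
$\SP$ & tree functor with no empty arity & $\emptyset$\\
$\SP$ & tree functor with only finite arities & $W$\\
$\SP$ & any other tree functor & none\\
\hline
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
Statement (1) is Proposition~\ref{prop:unique}. Statements (2) and (3) follow from Corollary~\ref{cor:criterion} and Propositions~\ref{prop:borel}, \ref{prop:sampling} and~\ref{prop:omega}. The first row of the table follows from Proposition~\ref{prop:finalmeas}, Lemma~\ref{lem:sampling} and (3). The second row is given by Propositions~\ref{prop:Gfinal} and~\ref{prop:counter}, and the remaining rows by Proposition~\ref{prop:dichotomy}.
\end{proof}

\section{Examples}
We first recover the word case and then compute part of the trace of a system whose behaviours do not form a standard Borel space. In both examples $\tr$ denotes the homomorphism into the final coalgebra.

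\begin{exa}[Words over an Arbitrary Alphabet]
Let $A$ be any measurable space. Put $A^*=\coprod_nA^n$ and $A^\infty=A^*+A^\omega$. The functors $A\times\Id$ and $A\times\Id+\one$ are measure polynomial functors and also tree functors. By Theorem~\ref{thm:main} their final coalgebras are $A^\omega$ and $A^\infty$ in $\Kl(\PP)$, and $\emptyset$ and $A^*$ in $\Kl(\SP)$.

For $B\in\Sigma_A$ and a measurable set $S$ of words, write $BS=\{aw\mid a\in B,\ w\in S\}$. The homomorphism equation reads
\[
\tr(x)(BS)=\int_{B\times X}\tr(x')(S)\dd\alpha(x)(a,x'),
\]
together with $\tr(x)(\{\eps\})=\alpha(x)(\one)$ if termination is present. For finite discrete $A$ this is the main theorem of \cite{KK13}.
\end{exa}

\begin{exa}[A Continuum of Inputs]
Let $FX=(\R\times X)^{\R}$. An element of $FX$ assigns an output and a successor to every real input. The final $F$-coalgebra consists of all functions from non-empty words of inputs to outputs, with the product $\sigma$-algebra. It is not standard Borel, and its points are not measurable.

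Take the state space $X=\R$. On input $r$ the state $x$ moves to a state $x'$ drawn from the normal distribution $\mathcal N(x+r,1)$, and it outputs $x'$. Let $\alpha(x)$ be the product of these laws over all $r\in\R$. Since $F$ is measure polynomial, the homomorphism equation has a unique solution $\tr$.

We claim that under $\tr(x)$ the output after $r_1\dots r_n$ has the law $\mathcal N(x+r_1+\dots+r_n,\,n)$. This is clear for $n=1$. For $n>1$ the homomorphism equation and induction give the law
\[
\int\mathcal N(x'+r_2+\dots+r_n,\,n-1)\dd\mathcal N(x+r_1,1)(x'),
\]
which is the claimed one.
\end{exa}

\section{Conclusion, Related and Future Work}\label{sec:conclusion}

We have shown that a final coalgebra in $\Meas$ need not stay final in the Kleisli category of the probability monad, and that only the existence of traces can fail. Traces do exist for all measure polynomial functors, with no regularity assumption on alphabets or state spaces. For the sub-probability monad we have classified the tree functors completely.

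The starting point of this work is \cite{KK13}. The order-theoretic theorem of \cite{HJS07} underlies Case~2 of Proposition~\ref{prop:dichotomy}, and Urabe and Hasuo note in \cite{UH18b} that it applies to $\SP$ and standard Borel polynomial functors with finite products. The new part of that proposition is the converse, which shows that such a theorem cannot extend to countably infinite arities.

Jacobs \cite{Jac04} describes infinite traces as largest homomorphisms into a weakly final coalgebra, and C\^irstea \cite{Cir10} constructs them from the terminal sequence for affine monads. Urabe and Hasuo \cite{UH18a} treat $\SP$ in this way, relying on Schubert's results \cite{Sch09} about limits of standard Borel spaces. Proposition~\ref{prop:omega} follows this line, but replaces the standard Borel assumption by measurability of points. Propositions~\ref{prop:unique}, \ref{prop:borel} and~\ref{prop:sampling} do not use the terminal sequence at all. The representation of a random process by a deterministic function of a random seed, on which the latter two rest, is classical in probability theory \cite{Kal02}. The final coalgebras of \cite{MV06,Vig05} live in $\Meas$, and Theorem~\ref{thm:main} shows that they are final among kernels as well.

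Generic finality theorems for infinite traces have been obtained by changing the base category. Peressotti \cite{Per25} uses guarded coalgebras over sheaves. Park and Staton \cite{PS26} work with $\omega$-quasi-Borel spaces and prove finality for every functor $(H-)_\bot$ with $H$ locally continuous, given a distributive law over their probability monad. Proposition~\ref{prop:counter} shows that in $\Meas$ a distributive law and a final coalgebra of the underlying functor are not enough.

Our sufficient conditions for $\PP$ do not amount to a classification of all liftings. In particular, we do not know whether measurability of points can be dropped from Proposition~\ref{prop:omega}, even if $F$ preserves all limits of $\omega^{\mathrm{op}}$-chains. The counterexample does not decide this, since its terminal sequence does not converge at $\omega$. We have also not treated uncountable coproducts of functors, for which the map $\sub$ of Lemma~\ref{lem:sampling} need not be measurable.

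\end{document}
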